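\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Color Propagation through Nuclei without an Assumed Lifetime Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The color lifetime of a struck quark and the transport coefficient $\hat q$ have been extracted from nuclear deep inelastic scattering with a geometric model in which the lifetime distribution is prescribed. We solve the model for an arbitrary distribution. (1) For any nuclear density, the multiplicity ratio and the transverse momentum broadening confine $\hat q$ to an explicit interval. (2) For a uniform nucleus, we find the exact range of mean lifetimes compatible with the two observables. The mean must be truncated at the nuclear diameter, since otherwise it has no upper bound. (3) The transverse momentum spectrum on a single nucleus determines the lifetime distribution itself. For HERMES positive pions on krypton, with a uniform density and a 25 mb cross section, the truncated mean lies in 3.8--6.5 fm/$c$ at $z_{\rm h}=0.55$ and in 1.7--3.3 fm/$c$ at $z_{\rm h}=0.94$. The unknown distribution affects $\hat q$ by at most $\pm14\%$ and $\pm24\%$ in these bins.
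\end{abstract}

\noindent\textbf{Keywords:} color lifetime, nuclear DIS, transport coefficient, space-time QCD

\section{Introduction}

A quark struck inside a nucleus gains transverse momentum while it carries color. Once its color is neutralized, the resulting prehadron can be absorbed. Broadening and attenuation in semi-inclusive deep inelastic scattering therefore probe the two sides of the moment of neutralization \cite{BG,KNS,Accardi}.

Brooks and L\'opez fitted both observables in the HERMES data \cite{H07,H10} with a geometric model and found color lifetimes of 2--8 fm/$c$ \cite{BL19}. Their full analysis also gave $\hat q=0.035\pm0.011$ GeV$^2$/fm \cite{BL21}. It took the lifetime to be either fixed or exponentially distributed, and proposed comparing a wide range of nuclei to learn the true shape. Absorption calculations instead take the lifetime from a fragmentation model \cite{BG,AGMP,Domdey}. Recent studies of these data use nuclear fragmentation functions \cite{Li} or in-medium parton evolution \cite{Ke}. We know of no extraction that leaves the lifetime distribution free.

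In this work we remove that assumption. We obtain bounds that hold for every distribution, and we exhibit the distributions that attain them. The survival weighting of the broadening, and its evaluation for a fixed lifetime, are due to Domdey et al.\ \cite{Domdey}. The sign-change arguments are a standard tool of the moment problem \cite{KS}. To our knowledge the bounds, the sum rule and the reconstruction below are new.

\section{Definition of the Observables and of the Model}

In a given kinematic bin, the multiplicity ratio $R$ is the hadron yield per scattered lepton on a nucleus divided by the same quantity on deuterium. The broadening $\Delta p_{\rm T}^2$ is the difference of $\av{p_{\rm T}^2}$ between the two targets. We treat deuterium as a free nucleon and assume that any difference in intrinsic transverse momentum has been subtracted.

The hard interaction occurs at a point $\mathbf r$ with probability density $\rho(\mathbf r)/A$. The quark then moves along $\hat{\mathbf z}$ and stays colored for a length $L\in[0,\infty]$, which is its lifetime in units with $c=1$. The column density ahead of it, and the part crossed in the colored state, are
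\begin{equation}
s=\int_0^\infty\rho(\mathbf r+t\hat{\mathbf z})\,\dd t,\qquad
X=\int_0^L\rho(\mathbf r+t\hat{\mathbf z})\,\dd t .
\end{equation}
The hadron is detected in the bin with relative weight
\begin{equation}
w=e^{-\eta X-\sigma(s-X)}=e^{-\sigma s+\lambda X},\qquad \lambda\equiv\sigma-\eta .
\end{equation}
Here $\sigma$ is the prehadron--nucleon cross section. The coefficient $\eta$ describes quark energy loss, in the approximation that the shift in $z_{\rm h}=E_{\rm h}/\nu$ is proportional to $X$ and the fragmentation function is exponential over that shift. We assume $0\le\eta<\sigma$. The baseline model of Ref.~\cite{BL19} has $\eta=0$.

We take the vacuum transverse momentum of the hadron to be independent of $L$. The observables are then
\begin{equation}
R=\av{w},\qquad \Delta p_{\rm T}^2=q_0\,\frac{B}{R},\qquad B\equiv\av{Xw},
\label{eq:model}
\end{equation}
where the average runs over $\mathbf r$ and $L$, and $q_0\rho=z_{\rm h}^2\hat q$. References \cite{BL19,BL21} use $q_0\av X$ for the broadening. The weight $w$ belongs in this average because absorbed hadrons are not measured \cite{Domdey}.

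The geometry enters through the probability density $p(s)$ of $s$. Let $T(\mathbf x_\perp)$ be the nuclear thickness and $s_{\rm m}$ its maximum. Along each line $|\dd s|=\rho\,\dd z$, so $Ap(s)$ is the area of the region where $T>s$. In particular $p$ is non-increasing for every density. We define
\begin{align}
h(x)&=e^{\lambda x}\int_x^{s_{\rm m}}e^{-\sigma s}p(s)\,\dd s
     =e^{-\eta x}\int_0^\infty e^{-\sigma t}p(x+t)\,\dd t,\label{eq:h}\\
r(x)&=R_0+\lambda\int_0^x h(x')\,\dd x',\qquad
\beta(x)=\int_0^x(1+\lambda x')\,h(x')\,\dd x',\label{eq:rb}
\end{align}
with $R_0=\av{e^{-\sigma s}}$. Appendix A shows that $r(x)$ and $\beta(x)$ are the values of $R$ and $B$ when $X=\min(x,s)$. Their limits are $R_\infty=\av{e^{-\eta s}}$ and $B_\infty=\av{se^{-\eta s}}$.

Throughout, $R_0<R<R_\infty$. The measured $R$ then defines $x_*$, $f$ and $s_*$ by
\begin{equation}
r(x_*)=R,\qquad f=\frac{R-R_0}{R_\infty-R_0},\qquad
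\av{(e^{-\eta s}-e^{-\sigma s})\one_{s>s_*}}=R-R_0 .
\label{eq:defs}
\end{equation}

\section{Data Treatment}

We use the published HERMES $\pi^+$ multiplicity ratios on krypton, with their total uncertainties \cite{H03}. We keep the five bins with $z_{\rm h}>0.5$, where secondary hadrons matter least.

For the numerical values the nucleus is a uniform sphere of radius $1.2A^{1/3}$ fm with $A=84$. Its diameter is $D=10.51$ fm and its density is $\rho=0.138$ fm$^{-3}$. We set $\eta=0$ and $\sigma=25$ mb, a typical pion--nucleon value. No fit or simulation is involved: all numbers follow from the formulas of Appendix C. We do not use the measured broadening. Instead we tabulate the factor that converts it into $\hat q$.

\section{Results}

\subsection{Bounds for any nuclear density}

\textbf{Result 1.} \emph{Let the density be arbitrary, and let $L$ follow any distribution, which may depend on the interaction point. Then}
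\begin{equation}
\beta(x_*)\;\le\;\frac{R\,\Delta p_{\rm T}^2}{q_0}\;\le\;\av{s\,e^{-\eta s}\one_{s>s_*}},
\label{eq:R1}
\end{equation}
\emph{and both limits are attained. If $L$ is independent of the interaction point, then also $\av L\ge x_*/\rho_{\max}$, where $\rho_{\max}$ is the largest value of the density.}

\medskip
For given $\sigma$ and $\eta$, Eq.~(\ref{eq:R1}) brackets $\hat q$ using one nucleus and no knowledge of the lifetime. It applies in particular to the Woods--Saxon densities of Ref.~\cite{BL21}. The intervals from different nuclei must overlap, which tests the model itself.

\subsection{The exact range of the color lifetime}

Now let the nucleus be a uniform sphere, and let $L$ be independent of the interaction point. Write $S(x)$ for the probability that $\rho L>x$. The model reduces to two linear constraints on $S$:
\begin{equation}
R-R_0=\lambda\int_0^{s_{\rm m}}S\,h\,\dd x,\qquad
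B=\int_0^{s_{\rm m}}(1+\lambda x)\,S\,h\,\dd x,\qquad s_{\rm m}=\rho D .
\label{eq:moments}
\end{equation}
All lengths $L\ge D$ have the same effect. The quantity accessible to experiment is therefore the truncated mean $\bar L=\av{\min(L,D)}$.

\medskip\noindent
\textbf{Result 2.} \emph{(a) For given $R$, the possible values of $B$ and of $\bar L$ are exactly}
\begin{equation}
\beta(x_*)\le B\le fB_\infty,\qquad x_*/\rho\le\bar L\le fD .
\label{eq:R2a}
\end{equation}
\emph{A fixed length attains both lower limits. The mixture of $L=0$ and $L\ge D$, with weights $1-f$ and $f$, attains both upper limits.}

\emph{(b) For given $R$ and $B$ with $\beta(x_*)<B<fB_\infty$, there are unique $x_1,x_2,f_1,f_2$ satisfying}
\begin{align}
\frac{\beta(x_1)}{r(x_1)-R_0}&=\frac{B}{R-R_0},& f_1&=\frac{R-R_0}{r(x_1)-R_0},\label{eq:x1}\\
\frac{B_\infty-\beta(x_2)}{R_\infty-r(x_2)}&=\frac{B_\infty-B}{R_\infty-R},& 1-f_2&=\frac{R_\infty-R}{R_\infty-r(x_2)} .\label{eq:x2}
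\end{align}
\emph{The possible values of $\bar L$ are exactly}
\begin{equation}
f_1\,x_1/\rho\;\le\;\bar L\;\le\;(1-f_2)\,x_2/\rho+f_2D .
\label{eq:R2b}
\end{equation}
\emph{The untruncated mean $\av L$ has the same lower limit and no upper limit.}

\emph{(c) For $\eta=0$ and given $R$, the unweighted average $\av X$ is largest for the fixed length and smallest for the mixture in (a).}

\medskip
Part (b) replaces the simultaneous fit by two one-dimensional equations. It also shows that any upper limit on $\av L$ comes from an assumption about the tail of the distribution.

Part (c) shows that the survival weight changes the physics qualitatively. At fixed $R$, a spread in lifetimes raises the measured broadening above its fixed-length value. The unweighted formula of Refs.~\cite{BL19,BL21} predicts that it falls.

\subsection{Reconstruction of the lifetime distribution}

Let $\tilde R(b)$ be the ratio of the two-dimensional Fourier transforms of the $\mathbf p_{\rm T}$ spectra, per scattered lepton, on the nucleus and on deuterium. Independent scatterings exponentiate in this representation \cite{JKT}, so
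\begin{equation}
\tilde R(b)=\av{w\,e^{-v(b)X}}=\int e^{-v(b)x}\,n(\dd x),\qquad n(\dd x)\equiv\av{w\,\one_{X\in\dd x}} .
\label{eq:Rb}
\end{equation}
Here $v(b)$ is the scattering kernel, equal to $q_0b^2/4$ in the diffusion approximation.

\medskip\noindent
\textbf{Result 3.} \emph{(a) Wherever $v(b)=\lambda$, one has $\tilde R(b)=R_0$, for every density and every lifetime distribution.}

\emph{Suppose further that $\sigma$, $\eta$ and $v$ are known, that $L$ is independent of the interaction point, and that $\tilde R$ is known on an interval of $b$ on which $v$ is continuous and not constant. Then $n$ is determined, and the following hold.}

\emph{(b) For a uniform sphere and $0\le x<\rho D$,}
\begin{equation}
S(x)=\frac{1}{h(x)}\int_{x'>x}e^{-\lambda(x'-x)}\,n(\dd x').
\label{eq:inv}
\end{equation}

\emph{(c) Let $\rho(\mathbf r)=\varrho(|\mathbf r|^2)$, where $\varrho$ is smooth and positive, $\varrho'<0$, and $\varrho$ and its derivatives decay rapidly. Then at most one lifetime distribution with bounded support produces the given $\tilde R$.}

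\medskip
Part (c) covers Gaussian and symmetrized Woods--Saxon densities. Bounded support is what string kinematics requires \cite{BG}. Thus one nucleus suffices in principle to determine the shape of the distribution.

Part (a) says that all bins with the same $\sigma$, $\eta$ and $v$ share a crossing point, provided $v$ reaches $\lambda$. Its height $R_0$ measures $\sigma$, whatever the lifetime and the energy loss. This measurement would be demanding. For $\hat q=0.035$ GeV$^2$/fm and $z_{\rm h}=0.75$, the diffusion approximation puts the crossing near $b=8$ GeV$^{-1}$, where the transforms are small. The inversion for $n$ is also ill-conditioned. At present precision, Results 1 and 2 are the practical ones.

\subsection{Application to krypton}

Table~\ref{tab} gives the limits on $\bar L$. It also gives the limits on the broadening length $\ell_B=B/(\rho R)$, in terms of which
\begin{equation}
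\hat q=\frac{\Delta p_{\rm T}^2}{z_{\rm h}^2\,\ell_B}.
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{cc|cc|c|ccc}
\hline
$z_{\rm h}$ & $R$ & $\bar L_{\min}$ & $\bar L_{\max}$ & $\av L_{\exp}$ & $\ell_B^{\min}$ & $\ell_B^{\max}$ & $\ell_B^{\rm any}$\\
\hline
0.55 & $0.758\pm0.023$ & $3.8\pm0.3$ & $6.5\pm0.4$ & 6.0 & 2.46 & 3.24 & 3.82\\
0.65 & $0.748\pm0.028$ & $3.6\pm0.3$ & $6.4\pm0.5$ & 5.7 & 2.40 & 3.20 & 3.80\\
0.75 & $0.685\pm0.032$ & $2.9\pm0.3$ & $5.4\pm0.5$ & 4.0 & 2.05 & 2.93 & 3.63\\
0.85 & $0.602\pm0.035$ & $2.1\pm0.3$ & $4.0\pm0.6$ & 2.5 & 1.59 & 2.49 & 3.26\\
0.94 & $0.561\pm0.033$ & $1.7\pm0.3$ & $3.3\pm0.5$ & 1.9 & 1.35 & 2.22 & 3.00\\
\hline
\end{tabular}
\caption{Limits from Eq.~(\ref{eq:R2a}) for $\pi^+$ on krypton, with lengths in fm. Uncertainties are propagated from $R$ only. $\av L_{\exp}$ is the mean obtained by assuming an exponential distribution. The last column is the upper limit on $\ell_B$ from Eq.~(\ref{eq:R1}), which lets the lifetime depend on the interaction point.}
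\label{tab}
\end{table}

Assuming an exponential gives 1.9--6.0 fm, on the scale found in Refs.~\cite{BL19,BL21}. The table shows how much of that estimate holds without the assumption. The range from $\ell_B^{\min}$ to $\ell_B^{\max}$ has a half-width of 14\% in the first bin and 24\% in the last. This is the entire uncertainty in $\hat q$ due to a position-independent lifetime distribution.

In the string model the color length is at most about $[(1-z_{\rm h})\nu+M/2]/\kappa$, where $M$ is the nucleon mass and $\kappa$ the string tension \cite{BG,BL19}. For $\kappa=1$ GeV/fm and $z_{\rm h}>0.6$ this is below $D$ at all HERMES energies. In that picture the last four rows bound the full mean $\av L$.

The broadening narrows the lifetime interval once $q_0$ is known. As an illustration, take $z_{\rm h}=0.75$ and a hypothetical mid-range value $\ell_B=2.5$ fm. Equation (\ref{eq:R2b}) then reduces the interval 2.9--5.4 fm to 3.4--4.4 fm.

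The same bin shows the size of the effect in Result 2(c). In going from the fixed length to the extreme mixture, $\ell_B$ rises from 2.05 to 2.93 fm, while the unweighted $\av X/\rho$ falls from 2.3 to 2.0 fm.

The limits depend on $\sigma$. With 17 mb the interval for $\bar L$ at $z_{\rm h}=0.75$ becomes 2.2--4.3 fm. Each limit is robust in one direction, because both limits in Eq.~(\ref{eq:R2a}) increase with $R$. Additional suppression, such as energy loss of any form, leaves $\bar L_{\min}$ valid. A prehadron cross section that stays at or below 25 mb, for instance one that grows with time \cite{GM}, leaves $\bar L_{\max}$ valid.

\section{Conclusions}

The geometric model of color propagation can be solved without choosing a lifetime distribution. For any density, attenuation and broadening bracket $\hat q$. For a uniform nucleus they confine the truncated mean lifetime to an interval whose ends are attained by explicit two-point distributions. The full spectrum on one nucleus determines the distribution. The survival weight reverses the predicted effect of lifetime fluctuations on the broadening, so it must be included in any measurement of their shape.

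Our intervals are wider than the errors of a fit with a prescribed shape, but within the model they cannot be narrowed without further input. The numerical values rest on one nucleus, a uniform density and an assumed cross section. We have not evaluated Result 1 for a diffuse surface or extracted a new value of $\hat q$. Both require only quadratures and the measured broadening, and the method applies equally to the CLAS targets \cite{CLAS}.

\appendix
\section{Derivation of the Bounds}

\paragraph{Linear constraints.}
Let $X=\min(\xi,s)$, where $\xi$ is independent of $s$ and has tail probability $S$. For differentiable $\phi$,
\[
\phi(X)=\phi(0)+\int_0^{s_{\rm m}}\phi'(x)\,\one_{\xi>x}\one_{s>x}\,\dd x .
\]
Multiply by $e^{-\sigma s}$ and average. The choices $\phi=e^{\lambda x}$ and $\phi=xe^{\lambda x}$ give Eq.~(\ref{eq:moments}). For a uniform sphere $\xi=\rho L$. For constant $\xi$ and any density we obtain Eq.~(\ref{eq:rb}).

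By the second form in Eq.~(\ref{eq:h}), $h$ is positive and decreasing on $[0,s_{\rm m})$. Hence $r$ is strictly increasing there, and concave on $[0,\infty)$.

\paragraph{Result 1.}
For a constant $k$ put $\psi_k(X)=(X-k)e^{\lambda X}$, so that
\[
B-kR=\av{e^{-\sigma s}\psi_k(X)},\qquad \psi_k'(X)=\lambda\,(X-k+1/\lambda)\,e^{\lambda X}.
\]
The function $\psi_k$ decreases for $X<k-1/\lambda$ and increases beyond that point.

Take $k=x_*+1/\lambda$. On $0\le X\le s$ the minimum of $\psi_k$ is at $\min(x_*,s)$. Therefore $B-kR\ge\beta(x_*)-k\,r(x_*)$. Since $r(x_*)=R$, this is the lower bound. The rule $X=\min(x_*,s)$ attains it.

Next take $k=s_*/(1-e^{-\lambda s_*})$. The maximum of $\psi_k$ on $[0,s]$ is at an endpoint, and
\[
\psi_k(s)-\psi_k(0)=(e^{\lambda s}-1)\left[\frac{s}{1-e^{-\lambda s}}-k\right].
\]
The fraction in the bracket increases with $s$, so the difference is positive exactly when $s>s_*$. Thus the rule $X=s\one_{s>s_*}$ maximizes $B-kR$. By Eq.~(\ref{eq:defs}) this rule reproduces $R$, so it gives and attains the upper bound.

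Finally, $X\le\min(\rho_{\max}L,s)$ and $w$ increases with $X$. If $L$ is independent of $\mathbf r$, Jensen's inequality gives $R\le\av{r(\rho_{\max}L)}\le r(\rho_{\max}\av L)$. Hence $\rho_{\max}\av L\ge x_*$.

\paragraph{Result 2(a).}
All integrals below run over $[0,s_{\rm m})$, and $\rho\bar L=\int S\,\dd x$. Suppose that $\int\delta\,h\,\dd x=0$, with $\delta\ge0$ to the left of some $x_0$ and $\delta\le0$ to its right. Then every non-decreasing $\phi$ satisfies
\begin{equation}
\int\delta\,\phi\,h\,\dd x=\int\delta\,[\phi-\phi(x_0)]\,h\,\dd x\le0 .
\label{eq:lemma}
\end{equation}
Since $S$ is non-increasing with values in $[0,1]$, both $\delta=\one_{x<x_*}-S$ and $\delta=S-f$ have this sign pattern. Both satisfy $\int\delta\,h\,\dd x=0$ by Eqs.~(\ref{eq:defs}) and (\ref{eq:moments}).

Taking $\phi=1+\lambda x$ gives the two bounds on $B$. Taking $\phi=1/h$ gives the two bounds on $\bar L$. The limits are attained by $S=\one_{x<x_*}$ and $S=f$, and their mixtures give all intermediate values.

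\paragraph{Result 2(b).}
The left side of the first equation in (\ref{eq:x1}) equals $1/\lambda$ plus the $h$-weighted mean of $x$ over $[0,x_1]$. It is therefore continuous and strictly increasing in $x_1$. By the assumption on $B$, it is below the right side at $x_*$ and above it at $s_{\rm m}$. So there is a unique solution $x_1\in(x_*,s_{\rm m})$, and $0<f_1<1$.

In Eq.~(\ref{eq:x2}) the left side equals $1/\lambda$ plus the mean over $[x_2,s_{\rm m}]$. It is below the right side at $0$ and above it at $x_*$. So there is a unique solution $x_2\in(0,x_*)$, and $0<f_2<1$.

The two tail probabilities
\[
S_-=f_1\one_{x<x_1},\qquad S_+=\one_{x<x_2}+f_2\one_{x\ge x_2}
\]
reproduce $R$ and $B$. They give the two ends of Eq.~(\ref{eq:R2b}). For any other admissible $S$, Eq.~(\ref{eq:moments}) implies $\int(S-S_\pm)\,h\,g\,\dd x=0$ for every affine function $g$.

For a sphere, $p(s)=\frac{3}{2s_{\rm m}}(1-s^2/s_{\rm m}^2)_+$ is log-concave on $s\ge0$. Integrating a jointly log-concave function over one variable preserves log-concavity \cite{Prekopa}. By Eq.~(\ref{eq:h}), $h$ is then log-concave, so $1/h$ is convex.

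Because $S$ is non-increasing, $S-S_-$ is non-positive on an interval $[u,x_1]$ and non-negative outside it, apart from the endpoints. Let $g$ be the secant of $1/h$ through $u$ and $x_1$, or its tangent if $u=x_1$. By convexity, $1/h-g$ has the same sign pattern. Hence
\[
\int(S-S_-)\,\dd x=\int(S-S_-)\,h\,(1/h-g)\,\dd x\ge0 .
\]

Similarly, $S-S_+$ is non-negative on an interval $[x_2,u]$ and non-positive outside it. If $u<s_{\rm m}$, the secant through $x_2$ and $u$ gives $\int(S-S_+)\,\dd x\le0$. If $u=s_{\rm m}$, the choice $g=x-x_2$ forces $S=S_+$ almost everywhere.

Mixtures of $S_-$ and $S_+$ fill the interval. Also $\av L\ge\bar L$, with equality for $S_-$. In $S_+$ the weight $f_2>0$ can be placed at any $L\ge D$, so $\av L$ is unbounded.

\paragraph{Result 2(c).}
Let $Q(x)=\int_x^{s_{\rm m}}p\,\dd s$, so that $\av X=\int SQ\,\dd x$. The function $Q$ is log-concave, so $Q(x+t)/Q(x)$ is non-increasing in $x$ for each $t\ge0$. For $\eta=0$, integration by parts gives
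\[
\frac{h(x)}{Q(x)}=1-\sigma\int_0^\infty e^{-\sigma t}\,\frac{Q(x+t)}{Q(x)}\,\dd t ,
\]
which is therefore non-decreasing. Equation (\ref{eq:lemma}) with $\phi=-Q/h$ now gives
\[
f\av s\le\av X\le\int_0^{x_*}Q\,\dd x .
\]

\section{Derivation of the Reconstruction}

Part (a) of Result 3 follows from the identity $we^{-\lambda X}=e^{-\sigma s}$.

The measure $n$ is supported in $[0,s_{\rm m}]$, so its Laplace transform is entire. Its values on an interval of $v$ therefore determine $n$. The same identity then determines
\begin{equation}
G(x)\equiv\int_{x'>x}e^{-\lambda x'}\,n(\dd x')=\av{e^{-\sigma s}\one_{X>x}} .
\end{equation}
For a uniform sphere $\one_{X>x}=\one_{\rho L>x}\one_{s>x}$. Thus $G(x)=S(x)h(x)e^{-\lambda x}$, which proves (b).

For (c), write $G(x)=\int\Psi(L,x)\,P(\dd L)$, where $P$ is the lifetime distribution and $\Psi$ is the value of $G$ at fixed $L$. In terms of the midpoint $\mathbf m$ of the colored segment,
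\[
X=\int_{-L/2}^{L/2}\varrho\big(m_\perp^2+(m_z+t)^2\big)\,\dd t .
\]
For $L>0$ this decreases strictly with $m_\perp^2$ and with $|m_z|$, and it vanishes at infinity. It has a unique maximum at $\mathbf m=0$, whose value we call $Y(L)$. Since $Y'(L)=\varrho(L^2/4)>0$, we may label lengths by $Y$.

The Hessian at the maximum is diagonal. Its transverse entries are $2\int_{-L/2}^{L/2}\varrho'(t^2)\,\dd t<0$ and its longitudinal entry is $2L\varrho'(L^2/4)<0$. The Morse lemma with a parameter therefore provides local coordinates $\mathbf u$, smooth in $Y$, in which $X=Y-|\mathbf u|^2$.

For $Y$ and $x$ near any given $Y_0=Y(L_0)$ with $L_0>0$, it follows that
\[
\Psi=\int_{|\mathbf u|^2<Y-x}J(\mathbf u,Y)\,\dd^3u=K(Y,x)\,(Y-x)_+^{3/2},
\]
with $J$ smooth and positive. The average of $J$ over a ball is a smooth even function of the radius, and hence a smooth function of the squared radius \cite{Whitney}. So $K$ is smooth for $x\le Y$, and $K(Y,Y)>0$.

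Suppose two different distributions with bounded support give the same $G$. Let $Y_0$ be the largest point in the support of their difference. The difference has total mass zero, so $Y_0>0$. Let $N(Y)$ be its mass in $(Y,Y_0]$. Integration by parts gives, for $x$ slightly below $Y_0$,
\[
0=\int_x^{Y_0}N(Y)\,K_1(Y,x)\,(Y-x)^{1/2}\,\dd Y,\qquad K_1=\tfrac32K+(Y-x)\,\partial_YK .
\]
Multiply by $(x-t)^{-1/2}$ and integrate over $t<x<Y_0$. This yields
\[
0=\int_t^{Y_0}N(Y)\,(Y-t)\,K_2(Y,t)\,\dd Y,\qquad
K_2=\int_0^1K_1\big(Y,t+\theta(Y-t)\big)\sqrt{\frac{1-\theta}{\theta}}\,\dd\theta .
\]
The kernel $K_2$ is smooth, with $K_2(t,t)=\frac{3\pi}{4}K(t,t)>0$. Differentiating twice in $t$ gives, almost everywhere,
\[
K_2(t,t)\,N(t)=-\int_t^{Y_0}N(Y)\,\partial_t^2\big[(Y-t)K_2(Y,t)\big]\,\dd Y .
\]
Hence $|N(t)|\le C\int_t^{Y_0}|N|\,\dd Y$ for some constant $C$. Gr\"onwall's inequality and right-continuity give $N=0$ on an interval $(Y_0-\epsilon,Y_0)$. The difference of the two distributions then vanishes on $(Y_0-\epsilon,Y_0]$, which contradicts the choice of $Y_0$.

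\section{Formulas for the Uniform Sphere}

Set $\eta=0$, $y=x/(\rho D)$ and $a=\sigma\rho D$. Direct integration gives
\begin{align}
h&=\frac32\left[\frac{1-y^2}{a}-\frac{2y}{a^2}-\frac{2}{a^3}+\Big(\frac{2}{a^2}+\frac{2}{a^3}\Big)e^{-a(1-y)}\right],\\
r&=\frac{3y-y^3}{2}+h,\qquad \frac{\beta}{\rho D}=y\,r-\frac34y^2+\frac18y^4 .
\end{align}
The last expression agrees with the fixed-length formula of Ref.~\cite{Domdey}. The limiting values are $R_\infty=1$ and $B_\infty=3\rho D/8$.

The upper limit in Eq.~(\ref{eq:R1}) is $B_\infty(1-y_s^2)^2$, where $y_s$ solves
\[
1-\tfrac12(3y-y^3)-e^{-ay}h=R-R_0 .
\]
An exponential distribution gives $R=R_0+a\int_0^1e^{-yD/\av L}\,h\,\dd y$.

For krypton and $\sigma=25$ mb we have $a=3.630$, $R_0=0.358$ and
\[
r=0.3505+1.2723\,y-0.4132\,y^2-0.5\,y^3+0.00770\,e^{3.630\,y}.
\]
For example, $R=0.685$ gives $y_*=0.280$, $f=0.509$ and $y_s=0.454$. Adding $\ell_B=2.5$ fm gives $(y_1,f_1)=(0.499,\,0.642)$ and $(y_2,f_2)=(0.140,\,0.327)$.

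\end{document}
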